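\documentclass[11pt]{article}
\usepackage[margin=0.75in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\bt}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}

\begin{document}
\title{Gap probabilities of Freud random matrix ensembles of arbitrary degree: the discrete Painlev\'{e} XXXIV hierarchy and large $n$ asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the probability that $(-a,a)$ contains no eigenvalue of the unitary ensemble with weight $\mathrm{e}^{-x^{2m}}$. Min and Wang showed for $m\le3$ that the associated recurrence coefficients satisfy the equation of order $2m$ in the discrete Painlev\'{e} XXXIV hierarchy, and conjectured this for all $m$. We prove the conjecture, and extend it to every even polynomial potential with jumps at $\pm a$ and root-type singularities at $0$ and $\pm a$. In the same generality, we express the logarithmic derivative of the Hankel determinant and the nontrivial leading coefficient of the orthogonal polynomials through the recurrence coefficients. We then use a monotonicity property of the hierarchy to derive complete asymptotic expansions for the Freud weight with a gap, and to determine the gap probability up to and including the constant term. These asymptotics are uniform from the sine-kernel scale to gaps of macroscopic size, and in particular cover fixed $a$.
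\end{abstract}

\noindent\textbf{Keywords}: Freud unitary ensembles; Gap probabilities; Orthogonal polynomials; Discrete Painlev\'{e} XXXIV hierarchy; Miura transformation; Asymptotics.

\noindent\textbf{Mathematics Subject Classification 2020}: 60B20, 42C05, 39A36, 41A60.

\section{Introduction}
Let $\vv_0(x)=\sum_{k=1}^m t_kx^{2k}$ be a real polynomial with $t_m>0$. The eigenvalues of an $n\times n$ Hermitian random matrix $M$ with density proportional to $\mathrm{e}^{-\mathrm{Tr}\,\vv_0(M)}$ have joint density proportional to
$$
\prod_{1\le i<j\le n}(x_j-x_i)^2\prod_{k=1}^n\mathrm{e}^{-\vv_0(x_k)}.
$$
The choice $\vv_0(x)=x^{2m}$ gives the Freud unitary ensemble. We write $\mathbb{P}(n,a)$ for the probability that no eigenvalue lies in $(-a,a)$, where $a>0$.

We work with the family of weights
\be\label{weight}
w(x;a)=|x|^{\lambda}\,|x^2-a^2|^{\gamma}\,\mathrm{e}^{-\vv_0(x)}\times
\begin{cases}\omega_0,&|x|<a,\\ \omega_1,&|x|>a,\end{cases}
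\ee
where $\lambda,\gamma>-1$, and $\omega_0,\omega_1\ge0$ are not both zero. Let $D_n(a)=\det\left(\int x^{i+j}w(x;a)dx\right)_{i,j=0}^{n-1}$. The case $\lambda=\gamma=\omega_0=0$, $\omega_1=1$ will be called the \emph{gap weight}. For it, Heine's formula \cite{Szego} gives $\mathbb{P}(n,a)=D_n(a)/D_n(0)$.

Denote by $P_n(x)=x^n+\mathrm{p}(n,a)x^{n-2}+\cdots$ the monic orthogonal polynomials for (\ref{weight}), and put $h_n=\int P_n^2w\,dx$. Then
\be\label{rec}
xP_n=P_{n+1}+\bt_nP_{n-1},\qquad D_n=\prod_{j=0}^{n-1}h_j,\qquad \bt_n=\frac{h_n}{h_{n-1}}=\frac{D_{n+1}D_{n-1}}{D_n^2}.
\ee
We set $\bt_n=0$ for $n\le0$, and use throughout the notation
$$
\sigma_n(a):=a\frac{d}{da}\ln D_n(a),\qquad \Delta_n:=\frac{1-(-1)^n}{2}.
$$

When $\lambda,\gamma>0$, the weight is absolutely continuous and $w'=-\vv'w$, with
$$
\vv'(x)=\vv_0'(x)-\frac{\lambda}{x}-\frac{2\gamma x}{x^2-a^2}.
$$
The ladder operator method of Chen and Ismail \cite{CI} (see \cite{CF} for root-type singularities) then gives $P_n'=\bt_nA_nP_{n-1}-B_nP_n$, where
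\be\label{AB}
A_n(x)=\frac1{h_n}\int\frac{\vv'(x)-\vv'(y)}{x-y}P_n^2(y)w(y)dy,\qquad
B_n(x)=\frac1{h_{n-1}}\int\frac{\vv'(x)-\vv'(y)}{x-y}P_n(y)P_{n-1}(y)w(y)dy.
\ee
These functions obey
\be
B_{n+1}+B_n=xA_n-\vv',\tag{$S_1$}
\ee
\be
B_n^2+\vv'B_n+\sum_{j=0}^{n-1}A_j=\bt_nA_nA_{n-1}.\tag{$S_2'$}
\ee

For the Gaussian gap weight this method was applied in \cite{CCG,LCF}. Min and Wang \cite{MW} treated the gap weights with $\vv_0=x^2,x^4,x^6$. They expressed $\sigma_n$ and $\mathrm{p}(n,a)$ through the $\bt_j$, and recognized the difference equations for $\bt_n$ as members of the discrete Painlev\'{e} XXXIV hierarchy of Cresswell and Joshi \cite{CJ}. They conjectured that the same is true for every $m$, and left the large $n$ asymptotics open. The geometry of their equation for $m=1$ is discussed in \cite{DSSW}. If the weight has no singularity at $\pm a$, one obtains Freud's equations, which form the discrete Painlev\'{e} I hierarchy; see \cite{Magnus86}, and \cite{LTM,CFJ} for recent results, including asymptotic expansions. Chouteau and Tarricone \cite{CT} connected the homogeneous discrete Painlev\'{e} II hierarchy with Toeplitz determinants.

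The asymptotics of $\mathbb{P}(n,a)$ in the Freud ensemble are known at the two extreme scales. For $a$ of order $n^{-1+1/(2m)}$ the limit is the sine-kernel determinant \cite{Deift,CKM}, whose large gap constant was established in \cite{Krasovsky,Ehrhardt}. Gaps larger than this scale by a factor $\sqrt{\ln n}$ are studied in \cite{Charlier}. For $a$ of order $n^{1/(2m)}$, the substitution $x^2\mapsto x$ leads to the Laguerre-type Hankel determinants of \cite{CG}. A fixed gap lies strictly between these scales.

This paper has two main results. The first is that the conjecture of \cite{MW} holds for all $m$ and all the weights (\ref{weight}) (Theorem \ref{main}), with closed formulas for $\mathrm{p}(n,a)$ and $\sigma_n(a)$ (Theorems \ref{thp} and \ref{ths}). The second concerns the Freud ensemble. We obtain complete expansions of $\bt_n$ and $\sigma_n$ (Theorem \ref{thexp}) and the asymptotics of $\mathbb{P}(n,a)$ (Theorem \ref{thgap}), uniformly between the two scales. In particular,
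$$
\ln\mathbb{P}(n,a)=-I_n(a)-\frac14\ln s+\frac{\ln2}{12}+3\zeta'(-1)+o(1),\qquad n^{-1+\frac1{2m}}\ll a\ll n^{\frac1{2m}},
$$
where $I_n(a)$ and $s$ are given in (\ref{Is}) and $\zeta$ is the Riemann zeta function.

\section{The discrete Painlev\'{e} XXXIV hierarchy}
We first need the general member of the hierarchy in a usable form. Given a sequence $(w_n)_{n\in\mathbb{Z}}$, let $J$ be the matrix whose only nonzero entries are $J_{n,n+1}=1$ and $J_{n,n-1}=w_n$. Define
$$
V_n^{(0)}=\frac12,\qquad V_n^{(k)}=V_n^{(k)}[w]=(J^{2k-1})_{n,n-1},\quad k\ge1.
$$
These are the polynomials occurring in Freud's equations \cite{Magnus86} and in the Volterra hierarchy. For example, $V_n^{(1)}=w_n$ and $V_n^{(2)}=w_n(w_{n-1}+w_n+w_{n+1})$.

An entry of $J^j$ is a sum over walks with $j$ steps $\pm1$, a step $l\to l-1$ carrying the factor $w_l$. So for $k\ge1$, $V_n^{(k)}$ is a homogeneous polynomial of degree $k$ in $w_{n-k+1},\dots,w_{n+k-1}$, has positive coefficients, and is divisible by $w_n$. Reflecting and reversing the walks shows that it is invariant under $w_{n+j}\leftrightarrow w_{n-j}$. Reversal alone gives $w_n(J^j)_{n-1,n}=(J^j)_{n,n-1}$, and hence
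\be\label{diag}
(J^{2k})_{n,n}=V_n^{(k)}+V_{n+1}^{(k)},\qquad k\ge0.
\ee
Moreover, $V_{n+1}^{(k+1)}=(J^{2k})_{n+1,n-1}+w_{n+1}(J^{2k})_{n+1,n+1}$ and $V_n^{(k+1)}=(J^{2k})_{n+1,n-1}+w_n(J^{2k})_{n-1,n-1}$. Subtracting,
\be\label{lenard}
V_{n+1}^{(k+1)}-V_n^{(k+1)}=w_{n+1}\big(V_{n+1}^{(k)}+V_{n+2}^{(k)}\big)-w_n\big(V_{n-1}^{(k)}+V_n^{(k)}\big).
\ee

Cresswell and Joshi \cite{CJ} (see also \cite{CT}) obtain the discrete Painlev\'{e} II hierarchy as the compatibility conditions of
$$
\Phi_{n+1}=\begin{pmatrix}z&u_n\\u_n&z^{-1}\end{pmatrix}\Phi_n,\qquad z\frac{\partial\Phi_n}{\partial z}=M_n\Phi_n,
$$
with $M_n$ rational in $z$. The discrete Painlev\'{e} XXXIV hierarchy is its image under a Miura transformation. We carry out this construction in our own normalization. Write
$$
M_n=\begin{pmatrix}\mathcal{A}_n&zT_n-z^{-1}T_{n-1}\\ zT_{n-1}-z^{-1}T_n&-\mathcal{A}_n\end{pmatrix},\qquad \xi=z^2+z^{-2}.
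$$
The diagonal and off-diagonal entries of the compatibility condition are
$$
\mathcal{A}_{n+1}-\mathcal{A}_n+u_n(T_{n+1}-T_{n-1})=1,\qquad \xi T_n=T_{n+1}+T_{n-1}+u_n(\mathcal{A}_{n+1}+\mathcal{A}_n).
$$
Introduce the recursion operator
\be\label{Rop}
(\mathcal{R}T)_n=T_{n+1}+T_{n-1}+u_n(Z_{n+1}+Z_n),\qquad\text{where}\quad Z_{n+1}-Z_n=-u_n(T_{n+1}-T_{n-1}).
\ee
It is defined up to a constant multiple of $u_n$, and up to such a multiple the compatibility condition reads $((\xi-\mathcal{R})T)_n=2nu_n$. Take for $T_n$ a polynomial of degree $m-1$ in $\xi$ plus $c'/(\xi-2)+c''(-1)^n/(\xi+2)$. Comparing powers of $\xi$ gives the $m$-th member of the discrete Painlev\'{e} II hierarchy,
\be\label{dp2}
\sum_{k=1}^m\tilde c_k(\mathcal{R}^ku)_n=(2n+\tilde c_0)u_n+c'+c''(-1)^n,\qquad \tilde c_m\ne0.
\ee
Here $(\mathcal{R}u)_n=(1-u_n^2)(u_{n+1}+u_{n-1})$. Changing the summation constants in (\ref{Rop}) only changes $\tilde c_0,\dots,\tilde c_{m-1}$. The Miura transformation is the classical map from the modified Volterra lattice to the Volterra lattice,
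\be\label{miura}
w_n=(1+u_{n-1})(1-u_n).
\ee

\begin{theorem}\label{thhier}
Let $w_n$ be given by (\ref{miura}). After an invertible affine change of the constants, (\ref{dp2}) is the equation
\be\label{dp2b}
(1+u_n)S_n-(1-u_n)S_{n+1}=2\gamma,\qquad S_n:=\sum_{k=1}^mc_kV_n^{(k)}[w]-n-c_0-\lambda\Delta_n,
\ee
with $c_m=\tilde c_m$. Its Miura image, the equation of order $2m$ in the discrete Painlev\'{e} XXXIV hierarchy, is
\be\label{dp34}
w_n(S_{n-1}+S_n)(S_n+S_{n+1})=4(S_n^2-\gamma^2).
\ee
Conversely, if $w_n$ solves (\ref{dp34}) and $S_n+S_{n+1}$ never vanishes, then $u_n=(S_{n+1}-S_n+2\gamma)/(S_n+S_{n+1})$ satisfies (\ref{miura}) and (\ref{dp2b}).
\end{theorem}
\begin{proof}
For a sequence $f$ put
$$
(\mathcal{T}f)_n=(1+u_n)f_n-(1-u_n)f_{n+1}=u_n(f_n+f_{n+1})-(f_{n+1}-f_n).
$$
With $T=\mathcal{T}f$ we have
\be\label{two}
(1-u_n)(f_n+f_{n+1})=2f_n-T_n,\qquad (1+u_{n-1})(f_{n-1}+f_n)=2f_n+T_{n-1}.
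\ee
Now take $f=V^{(k)}$ and $G=V^{(k+1)}-4V^{(k)}$. By (\ref{miura}) and (\ref{two}), the right side of (\ref{lenard}) equals
$(1+u_n)(2f_{n+1}-T_{n+1})-(1-u_n)(2f_n+T_{n-1})$.
Since $(1+u_n)f_{n+1}-(1-u_n)f_n=T_n+2(f_{n+1}-f_n)$, this gives
$$
G_{n+1}-G_n=2T_n-T_{n+1}-T_{n-1}-u_n(T_{n+1}-T_{n-1}).
$$
Thus $Z_n=G_n+T_n-T_{n-1}$ is an admissible choice in (\ref{Rop}), and
$$
(\mathcal{T}G)_n=u_n(Z_n+Z_{n+1}-T_{n+1}+T_{n-1})-(G_{n+1}-G_n)=(\mathcal{R}T)_n-2T_n.
$$
In other words, $\mathcal{T}V^{(k+1)}=(\mathcal{R}+2)\mathcal{T}V^{(k)}$. As $\mathcal{T}V^{(0)}=u$, we get $\mathcal{T}V^{(k)}=(\mathcal{R}+2)^ku$ for all $k$. Equation (\ref{dp2b}) is therefore
$$
\sum_{k=1}^mc_k\big((\mathcal{R}+2)^ku\big)_n=(2n+1+2c_0+\lambda)u_n+2\gamma-1-\lambda(-1)^n,
$$
which is (\ref{dp2}) after a triangular change of constants.

To eliminate $u$, multiply the two identities (\ref{two}) with $f=S$ and $T=2\gamma$. The result is (\ref{dp34}). In the converse statement, the definition of $u_n$ says that $\mathcal{T}S=2\gamma$, and the same product compared with (\ref{dp34}) gives (\ref{miura}).
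\end{proof}

\begin{remark}
For $\lambda=0$, put $W_n=\sum_{k=1}^m(c_k/c_m)V_n^{(k)}[w]$. Then (\ref{dp34}) reads
\be\label{CJform}
(W_{n+1}+W_n-z_{n+1})(W_n+W_{n-1}-z_n)=\frac{(2W_n-C_3-z_n)(2W_n+C_3-z_{n+1})}{w_n},
\ee
with $z_n=C_1+C_2n$, $C_1=(2c_0-1)/c_m$, $C_2=2/c_m$ and $C_3=(1-2\gamma)/c_m$. The cases $W_n=w_n$ and $W_n=w_n(w_{n-1}+w_n+w_{n+1}-\kappa)$ are equations (4.2) and (4.3) of \cite{CJ}, as reproduced in \cite[Theorems 2.1 and 3.1]{MW}; the second is displayed there in expanded form.
\end{remark}

\section{Generalized Freud unitary ensemble (arbitrary $m$)}
We return to the weight (\ref{weight}). From now on $V_n^{(k)}=V_n^{(k)}[\bt]$, and we define
\be\label{Frr}
F_n=\sum_{k=1}^m2kt_kV_n^{(k)},\qquad r_n=F_n-n-\lambda\Delta_n,\qquad R_n=r_n+r_{n+1}-2\gamma,
\ee
$$
U_n(x)=\sum_{k=1}^m2kt_k\sum_{j=0}^{k-1}V_n^{(j)}x^{2(k-1-j)}.
$$
All of these are explicit polynomials in the recurrence coefficients.

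It is enough to prove the identities of this section for $\lambda,\gamma>0$. Indeed, the substitution $x=ay$ shows that the moments and their $a$-derivatives are real analytic in $(\lambda,\gamma)\in(-1,\infty)^2$. Since $D_n>0$, the same is true of $\bt_n$, $\bt_n'$, $\mathrm{p}(n,a)$ and $\sigma_n$. Polynomial identities among them thus extend to all $\lambda,\gamma>-1$, and in particular to the gap weight.

So let $\lambda,\gamma>0$. We have
$$
\frac{\vv'(x)-\vv'(y)}{x-y}=\sum_{k=1}^m2kt_k\sum_{i=0}^{2k-2}x^{2k-2-i}y^i+\frac{\lambda}{xy}+\frac{2\gamma(xy+a^2)}{(x^2-a^2)(y^2-a^2)}.
$$
Insert this in (\ref{AB}) and use parity, the relation $y^iP_n=\sum_l(J^i)_{n,l}P_l$, (\ref{diag}), and $\int y^{-1}P_nP_{n-1}w\,dy=\Delta_nh_{n-1}$. This gives
\be\label{AB2}
A_n(x)=\frac{R_n^*}{x^2-a^2}+U_n(x)+U_{n+1}(x),\qquad
B_n(x)=\frac{x\,r_n^*}{x^2-a^2}+\frac{\lambda\Delta_n}{x}+xU_n(x)-\frac{\vv_0'(x)}2,
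\ee
where
$$
R_n^*=\frac{2\gamma a^2}{h_n}\int\frac{P_n^2w}{y^2-a^2}dy,\qquad r_n^*=\frac{2\gamma}{h_{n-1}}\int\frac{yP_nP_{n-1}w}{y^2-a^2}dy.
$$
The equality $\int(P_nP_{n-1}w)'dy=0$ reads $n=F_n-\lambda\Delta_n-r_n^*$, so $r_n^*=r_n$ (both are zero for $n=0$). The residue of ($S_1$) at $x=a$ then gives $R_n^*=R_n$. Finally, differentiation of $h_n=\int P_n^2w\,dy$ gives
\be\label{dh}
a\frac{d}{da}\ln h_n=-R_n.
\ee

\begin{theorem}\label{main}
For every $m\ge1$ and every weight (\ref{weight}), the recurrence coefficients satisfy the difference equation of order $2m$
\be\label{de}
a^2r_n(r_n-2\gamma)=\bt_nR_{n-1}R_n,\qquad n\ge1,
\ee
with $r_n$ and $R_n$ given by (\ref{Frr}). In the variable $w_n=4\bt_n/a^2$, this is the member (\ref{dp34}) of the discrete Painlev\'{e} XXXIV hierarchy with $c_0=\gamma$ and $c_k=2kt_k(a^2/4)^k$, $1\le k\le m$. In particular, for the gap weight with $\vv_0=x^{2m}$ it is (\ref{CJform}) with
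$$
W_n=V_n^{(m)}[w],\qquad -C_1=\frac{C_2}2=C_3=\frac{4^m}{2m\,a^{2m}},
$$
and the conjecture of \cite{MW} holds.
\end{theorem}
\begin{proof}
By (\ref{AB2}), both sides of ($S_2'$) are rational functions of $x^2$. Their coefficients of $(x^2-a^2)^{-2}$ give (\ref{de}). By homogeneity, $F_n=\sum_kc_kV_n^{(k)}[w]$. Hence $r_n=S_n+\gamma$ and $R_n=S_n+S_{n+1}$, and (\ref{de}) becomes (\ref{dp34}).
\end{proof}

\begin{theorem}
The recurrence coefficients satisfy the differential-difference equation
$$
a\bt_n'(a)=\bt_n(F_{n-1}-F_{n+1}+2).
$$
\end{theorem}
\begin{proof}
By (\ref{rec}) and (\ref{dh}), $a\bt_n'=\bt_n(R_{n-1}-R_n)=\bt_n(r_{n-1}-r_{n+1})$.
\end{proof}

\begin{theorem}\label{thp}
The nontrivial leading coefficient is given by
$$
2\mathrm{p}(n,a)=(2n+1+2\gamma+\lambda)\bt_n+a^2r_n-\sum_{k=1}^m2kt_kV_n^{(k+1)}.
$$
\end{theorem}
\begin{proof}
From (\ref{rec}), $\bt_n=\mathrm{p}(n,a)-\mathrm{p}(n+1,a)$. Comparing coefficients, we find $x^2P_n'=nP_{n+1}+(n\bt_n-2\mathrm{p}(n,a))P_{n-1}+\cdots$, where the omitted terms have lower degree. The equality $\int\big((x^2-a^2)P_nP_{n-1}w\big)'dx=0$, divided by $h_{n-1}$, therefore reads
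$$
\big(n\bt_n-2\mathrm{p}(n,a)-na^2\big)+(n-1)\bt_n+(2+2\gamma+\lambda)\bt_n-\lambda a^2\Delta_n-\sum_{k=1}^m2kt_kV_n^{(k+1)}+a^2F_n=0.
$$
By (\ref{Frr}), this is the stated formula.
\end{proof}

\begin{theorem}\label{ths}
With $U_j=U_j(a)$, we have
$$
\sigma_n(a)=r_n(r_n-2\gamma)+(r_n-\gamma)\big(2a^2U_n-(-1)^n\lambda\big)+\gamma\big(a\vv_0'(a)-\lambda\big)
-\bt_n\big[R_n(U_{n-1}+U_n)+R_{n-1}(U_n+U_{n+1})\big].
$$
In particular, for the gap weight,
\be\label{sig}
\sigma_n(a)=a\frac{d}{da}\ln\mathbb{P}(n,a)=r_n^2+2a^2r_nU_n-\bt_n\big[R_n(U_{n-1}+U_n)+R_{n-1}(U_n+U_{n+1})\big].
\ee
\end{theorem}
\begin{proof}
The coefficients of $(x^2-a^2)^{-1}$ in ($S_2'$) give
\begin{align*}
&r_n(r_n-2\gamma)+(r_n-\gamma)\big(2\lambda\Delta_n+2a^2U_n-a\vv_0'(a)\big)+r_n\big(a\vv_0'(a)-\lambda\big)+\sum_{j=0}^{n-1}R_j\\
&\qquad=\bt_n\big[R_n(U_{n-1}+U_n)+R_{n-1}(U_n+U_{n+1})\big].
\end{align*}
By (\ref{rec}) and (\ref{dh}), the sum equals $-\sigma_n(a)$.
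\end{proof}

\section{Large $n$ asymptotics for the Freud unitary ensemble}
In this section $w$ is the gap weight with $\vv_0=x^{2m}$. Equations (\ref{Frr}) and (\ref{de}) become
\be\label{sys}
r_n=F_n-n,\qquad F_n=2mV_n^{(m)}[\bt],\qquad R_n=r_n+r_{n+1},\qquad \bt_n=\frac{a^2r_n^2}{R_{n-1}R_n}.
\ee
We record some a priori information on the solution, construct an approximate solution of (\ref{sys}), and then prove that the two are close.

Put $\nu=1/(2m)$, $\ep_n=(-1)^{n+1}$ and
$$
\mu_k(a,b)=\frac1\pi\int_0^\pi(a^2\sin^2\theta+b^2\cos^2\theta)^kd\theta.
$$
The function $\mu_m-a^2\mu_{m-1}$ is the mean of $(b^2-a^2)\cos^2\theta\,(a^2\sin^2\theta+b^2\cos^2\theta)^{m-1}$. On $b>|a|$ it has a positive $b$-derivative and increases from $0$ to $\infty$. So the equations
\be\label{bg}
m(\mu_m-a^2\mu_{m-1})=n,\qquad g=m\mu_{m-1}
\ee
define even real analytic functions $b=b_n(a)>|a|$ and $g=g_n(a)>0$ of $a\in\mathbb{R}$. By homogeneity, $b_n(a)=n^\nu b_1(an^{-\nu})$ and $g_n(a)=n^{1-2\nu}g_1(an^{-\nu})$. Define
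\be\label{Is}
I_n(a)=\int_0^at\,g_n(t)^2\big(b_n(t)^2-t^2\big)dt,\qquad s=\kappa_m\,a\,n^{1-\nu},\qquad
\kappa_m=g_1(0)b_1(0)=\frac{m}{2m-1}\left[m\binom{2m}{m}\right]^{\nu}.
\ee
We also use the signed variables
$$
\alpha=\ep_n\,a\,n^{-\nu},\qquad \tau=\frac1{n\alpha}=\frac{\ep_n\kappa_m}{s}.
$$
Unless stated otherwise, estimates refer to the regime
\be\label{regime}
s\to\infty,\qquad 0<a\le Kn^{\nu},
\ee
where $K>0$ is arbitrary and fixed, and they are uniform in it. Note that (\ref{regime}) forces $n\to\infty$.

\begin{lemma}\label{lem1}
For all $a>0$ and $n\ge1$ we have $\ep_nr_n>0$, $R_n>0$ and $\bt_n+\bt_{n+1}\le a^2+\left(\frac{n+1}m\right)^{1/m}$.
\end{lemma}
\begin{proof}
Let $w_0=\mathrm{e}^{-x^{2m}}$. Integrating $(P_nP_{n-1}w_0)'$ over $|x|>a$, and then using (\ref{rec}), we get
$$
r_n=\frac{2w_0(a)}{h_{n-1}}P_n(a)P_{n-1}(a),\qquad R_n=\frac{2aw_0(a)}{h_n}P_n(a)^2.
$$
Now $P_n(x)=x^{\Delta_n}q(x^2)$, where $q$ is a monic orthogonal polynomial of degree $\lfloor n/2\rfloor$ on $(a^2,\infty)$ and has all its zeros there. Hence $P_n(a)$ has the sign $(-1)^{\lfloor n/2\rfloor}$, which proves the first two claims.

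Next, integrate the derivative of $(x-a^2/x)P_n^2w_0$ over $|x|>a$. There are no boundary terms, and $P_n'/x-\Delta_nP_n/x^2$ is a polynomial of degree less than $n$. Therefore
$$
\frac{2m}{h_n}\int(x^2-a^2)x^{2m-2}P_n^2w\,dx=2n+1+\frac{(-1)^n}{h_n}\int\frac{a^2}{x^2}P_n^2w\,dx\le2n+2.
$$
Since $x^2\ge x^2-a^2\ge0$ on the support, Jensen's inequality bounds the left side from below by $2m(\bt_n+\bt_{n+1}-a^2)^m$.
\end{proof}

Given a function $\varphi(\alpha,\tau)$, define a trial solution of (\ref{sys}) and its residual $e_n$ by
\be\label{trial}
\hat r_n=\frac{\varphi(\alpha,\tau)}{\tau},\qquad \hat R_n=\hat r_n+\hat r_{n+1},\qquad \hat\bt_n=\frac{a^2\hat r_n^2}{\hat R_{n-1}\hat R_n},\qquad \hat F_n=2mV_n^{(m)}[\hat\bt],\qquad e_n=\hat F_n-n-\hat r_n.
\ee
For functions of $(\alpha,\tau)$, ``analytic'' will mean real analytic in a neighbourhood of $\mathbb{R}\times\{0\}$.

\begin{lemma}\label{lem2}
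For every $k\ge1$ there is an analytic $\varphi$, even in $\tau$, such that $e_n=O(s^{-k})$ and
\be\label{hats}
\hat R_n=n\alpha^2\Psi(\alpha,\tau),\qquad \hat R_{n-1}=n\alpha^2\Psi(\alpha,-\tau),\qquad \hat\bt_n=n^{2\nu}\Theta(\alpha,\tau).
\ee
Here $\Psi$ and $\Theta$ are analytic, $\Theta$ is even in $\tau$, and
\be\label{lead}
\varphi(\alpha,0)=g_1(\alpha)(b_1(\alpha)+\alpha),\qquad\Psi(\alpha,0)=2g_1(\alpha),\qquad\Theta(\alpha,0)=\tfrac14(b_1(\alpha)+\alpha)^2.
\ee
Each Taylor coefficient in $\tau$ of these three functions is independent of $k$ for large $k$.
\end{lemma}
\begin{proof}
Let $\varphi$ be analytic and even in $\tau$, with $\varphi(\alpha,0)=G\cdot(B+\alpha)$ for even functions $G(\alpha)>0$ and $B(\alpha)>|\alpha|$. As $1/n=\alpha\tau$, replacing $n$ by $n+j$ replaces $(\alpha,\tau)$ by
$$
\alpha_j=(-1)^j\alpha(1+j\alpha\tau)^{-\nu},\qquad \tau_j=(-1)^j\tau(1+j\alpha\tau)^{\nu-1}.
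$$
The change $\tau\to-\tau$ sends $(\alpha_j,\tau_j)$ to $(\alpha_{-j},-\tau_{-j})$. So (\ref{hats}) holds with
$$
\Psi(\alpha,\tau)=\frac{\varphi(\alpha,\tau)-(1+\alpha\tau)^{1-\nu}\varphi(\alpha_1,\tau_1)}{\alpha},\qquad
\Theta(\alpha,\tau)=\frac{\varphi(\alpha,\tau)^2}{\Psi(\alpha,\tau)\Psi(\alpha,-\tau)}.
$$
The numerator of $\Psi$ vanishes at $\alpha=0$, so $\Psi$ is analytic, and $\Psi(\alpha,0)=2G$. Hence $\Theta$ is analytic and $\Theta(\alpha,0)=(B+\alpha)^2/4$. Since $\hat\bt_{n+j}=n^{2\nu}(1+j\alpha\tau)^{2\nu}\Theta(\alpha_j,\tau_j)$, we have $e_n=nE(\alpha,\tau)$ with $E$ analytic. The reflection symmetry of $V_n^{(m)}$ shows that $E$ is even in $\tau$.

At $\tau=0$ we must evaluate $V_n^{(l)}$ on the two-periodic sequence $w_{n+j}=(B+(-1)^j\alpha)^2/4$. The matrix $J$ is then conjugate to the symmetric tridiagonal matrix whose off-diagonal entries are alternately $p=(B+\alpha)/2$ and $q=(B-\alpha)/2$. By Fourier transformation, $V_n^{(l)}$ is the mean over $\theta$ of $p(p+q\cos2\theta)Y^{l-1}$, where $Y=|p+q\mathrm{e}^{2i\theta}|^2=\alpha^2\sin^2\theta+B^2\cos^2\theta$. Since $p(p+q\cos2\theta)=(Y+\alpha B)/2$, we obtain
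\be\label{per}
V_n^{(l)}=\tfrac12\big(\mu_l(\alpha,B)+\alpha B\,\mu_{l-1}(\alpha,B)\big),\qquad l\ge1.
\ee
Consequently $E(\alpha,0)=E_0+\alpha E_1$, where
$$
E_0=m\mu_m-\alpha^2G-1,\qquad E_1=B(m\mu_{m-1}-G)
$$
are even in $\alpha$. By (\ref{bg}) both vanish for $B=b_1(\alpha)$, $G=g_1(\alpha)$, and there
\be\label{jac}
\frac{\partial(E_0,E_1)}{\partial(B,G)}=-mB\,\frac{\partial}{\partial B}(\mu_m-\alpha^2\mu_{m-1})\ne0\qquad\text{for all }\alpha\in\mathbb{R}.
\ee

Now add $\tau^{2j}(f_0(\alpha)+\alpha f_1(\alpha))$ to $\varphi$, where $j\ge1$ and $f_0,f_1$ are even and analytic. This changes $\Psi$ by $2\tau^{2j}f_1+O(\tau^{2j+1})$. So $E$ changes by $\tau^{2j}$ times the linearization of $E_0+\alpha E_1$ under the variation $(f_0,f_1)$ of $(GB,G)$, with an error that is $O(\tau^{2j+2})$ by evenness. By (\ref{jac}), there is a unique choice of $f_0,f_1$ that cancels the coefficient of $\tau^{2j}$ in $E$. Starting from $\varphi=g_1\cdot(b_1+\alpha)$ and doing this for $j=1,\dots,k$, we reach $E=O(\tau^{2k+2})$.

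One further correction makes the residual uniformly small as $\alpha\to0$. We have $E(0,\tau)=(\Theta(0,\tau)/\Theta(0,0))^m-1$. Adding $\alpha f(\tau)$ to $\varphi$, with $f$ even, leaves $\varphi(0,\tau)$ unchanged and adds $2f(\tau)$ to $\Psi(0,\pm\tau)$. By the implicit function theorem, some even analytic $f=O(\tau^{2k+2})$ makes $\Theta(0,\tau)$ constant. The new $E$ is still $O(\tau^{2k+2})$ and vanishes at $\alpha=0$. Hence $E=O(\alpha\tau^{2k+2})$, and $e_n=E/(\alpha\tau)=O(\tau^{2k+1})$.
\end{proof}

The next lemma is the central step. It combines two monotonicity properties. One is the monotonicity of the map $(\ln\bt_n)\mapsto(F_n)$, an idea that goes back to Magnus's work on Freud's conjecture \cite{Magnus85,Magnus86}. The other has the opposite sign and comes from the Miura transformation.

\begin{lemma}\label{lem3}
With $k$ and $\varphi$ as in Lemma \ref{lem2}, each of the ratios $r_n/\hat r_n$, $R_n/\hat R_n$ and $\bt_n/\hat\bt_n$ is $1+O(s^{-k})$.
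\end{lemma}
\begin{proof}
We prove the claim at the index $N$. Put $\delta=aN^{-\nu}\le K$ and $\Lambda=N\delta=s/\kappa_m$. Then $\Lambda$ is large and $\Lambda\le KN$. All indices $n$ below are comparable with $N$. The constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $m$, $k$ and $K$.

\emph{Step 1: a priori bounds.} Let $y_n=\ep_n(r_n-r_{n+1})/R_n$. This is $(-1)^nu_n$, with $u_n$ as in Theorem \ref{thhier}. By (\ref{sys}),
\be\label{y}
r_n=\tfrac12\ep_nR_n(y_n+\ep_n),\qquad r_{n+1}=-\tfrac12\ep_nR_n(y_n-\ep_n),\qquad \bt_n=\tfrac14\delta^2N^{2\nu}(y_{n-1}+\ep_n)(y_n+\ep_n),
\ee
and $y_n>1$ by Lemma \ref{lem1}. Define $\hat y_n$ in the same way, so that (\ref{y}) also holds with hats. The functions in (\ref{lead}) are positive, whence
\be\label{hatb}
\ep_n\hat r_n\asymp\Lambda,\qquad\hat R_n\asymp\Lambda^2/N,\qquad\hat\bt_n\asymp N^{2\nu},\qquad\hat y_n\pm1\asymp\delta^{-1}.
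\ee

Lemma \ref{lem1} gives $\bt_n\lesssim N^{2\nu}$. As $F_n$ is divisible by $\bt_n$, we get $0<F_n\lesssim N^{1-2\nu}\bt_n\lesssim N$. So $|r_n|\lesssim N$, and $\bt_n\asymp N^{2\nu}$ whenever $r_n\ge-n/2$. The latter applies to all odd $n$. By (\ref{y}) it follows that $y_{n-1}y_n\asymp\delta^{-2}$ for odd $n$, and so $y_n\lesssim\delta^{-2}$ for all $n$.

We claim that $y_n-1\gtrsim1$. Let $i$ be the even and $j$ the odd member of $\{n,n+1\}$. If $r_i<-i/2$, then $(y_n-1)/(y_n+1)=|r_i|/r_j\gtrsim1$. Otherwise $\bt_i\asymp N^{2\nu}$, that is, $(y_{i-1}-1)(y_i-1)\asymp\delta^{-2}$. One factor here is $y_n-1$ and the other is $\lesssim\delta^{-2}$. This proves the claim.

Now set
$$
d_n(\eta)=\ln\frac{y_n+\eta}{\hat y_n+\eta}=\int_{\hat y_n}^{y_n}\frac{dy}{y+\eta},\qquad d_n=d_n(0),\qquad \ell_n=\ln\frac{\bt_n}{\hat\bt_n}=d_{n-1}(\ep_n)+d_n(\ep_n),
$$
and let $\psi(x)=\mathrm{e}^{-x}-1+x\ge0$. For $|\eta|\le1$, the bounds above show that $d_n(\eta)$ has the sign of $d_n$, that $|d_n(\eta)|\asymp|d_n|$, and that $d_n(\eta)-d_n=O(1)$. Therefore $\psi(d_n(\eta))\asymp\psi(d_n)$. Also $|d_n|\lesssim\ln N$, because $\delta\ge1/N$.

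For odd $n$ we have $|d_{n-1}+d_n|\le C$ with a constant $C$. So either both numbers are at most $2C$, or the smaller one is negative and has at least half the modulus of the larger one. Since $|x|^p\lesssim\psi(x)$ for $x\le2C$ and $2\le p\le4$, we conclude that
\be\label{coer}
|d_{n-1}|^p+|d_n|^p\lesssim\psi(d_{n-1})+\psi(d_n),\qquad n\text{ odd},\quad 2\le p\le4.
\ee

\emph{Step 2: the two monotonicity properties.} The $\eta$-derivatives of $(y_n+\eta)d_n(\eta)$ and $(\hat y_n+\eta)d_n(\eta)$ are $-\psi(-d_n(\eta))$ and $\psi(d_n(\eta))$, respectively. By (\ref{y}) and (\ref{hatb}), there is thus a constant $c>0$ with
\begin{align}
(r_n-\hat r_n)d_n(\ep_n)+(r_{n+1}-\hat r_{n+1})d_n(-\ep_n)
&=-\frac12\int_{-1}^1\big[R_n\psi(-d_n(\eta))+\hat R_n\psi(d_n(\eta))\big]d\eta\nonumber\\
&\le-c\,\frac{\Lambda^2}{N}\,\psi(d_n).\label{mon1}
\end{align}

Next let $\pi$ run over the closed walks on $\mathbb{Z}$ with $2m$ steps $\pm1$ and arbitrary starting point. Let $k_j(\pi)$ be the number of steps $j\to j-1$, so that $\sum_jk_j(\pi)=m$, and put $\bt^\pi=\prod_j\bt_j^{k_j(\pi)}$. Cyclic rotation of the walks gives $F_n=\sum_\pi k_n(\pi)\bt^\pi$. Define
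$$
Q_\pi=(\bt^\pi-\hat\bt^\pi)\sum_jk_j(\pi)\ell_j=(\bt^\pi-\hat\bt^\pi)\ln\frac{\bt^\pi}{\hat\bt^\pi}\ge0,\qquad Q_n=\frac1m\sum_\pi k_n(\pi)Q_\pi.
$$
Since $\bt^\pi,\hat\bt^\pi\lesssim N$, we have $|\bt^\pi-\hat\bt^\pi|\lesssim\sqrt{NQ_n}$ whenever $k_n(\pi)>0$. A walk with $\bt^\pi=\bt_n^m$ shows that $Q_n\gtrsim N\min(\ell_n^2,|\ell_n|)$. As $r_n-\hat r_n=F_n-\hat F_n+e_n$, we obtain
\be\label{mon2}
|r_n-\hat r_n|\lesssim\sqrt{NQ_n}+\Lambda^{-k},\qquad|\ell_n|\lesssim\sqrt{Q_n/N}+Q_n/N.
\ee

\emph{Step 3: localization.} Put
$$
\rho_n=\max\left(1-\frac{2|n-N|}{N},\,0\right),\qquad\chi_n=\rho_n^{2k+2},\qquad\mathcal{S}=\sum_n\chi_n(r_n-\hat r_n)\ell_n.
$$
Write $\ell_n=d_n(\ep_n)+d_{n-1}(-\ep_{n-1})$, shift the index in the second term, and apply (\ref{mon1}). This gives
$$
\mathcal{S}\le-c\frac{\Lambda^2}N\sum_n\chi_n\psi(d_n)+\sum_n(\chi_n-\chi_{n-1})(r_n-\hat r_n)d_{n-1}(\ep_n).
$$
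On the other hand, with $\chi_\pi=\frac1m\sum_jk_j(\pi)\chi_j$, we have the identity
$$
\mathcal{S}=\sum_n\chi_nQ_n+\sum_n\sum_\pi k_n(\pi)(\chi_n-\chi_\pi)(\bt^\pi-\hat\bt^\pi)\ell_n+\sum_n\chi_ne_n\ell_n.
$$
For $|j|\le m+1$ we have $\chi_{n+j}\asymp\chi_n$ and $|\chi_{n+j}-\chi_n|\lesssim\rho_n^{2k+1}/N$, except at boundedly many $n$ near the two ends of the support of $\chi$. At these exceptional indices $\chi_{n+j}=O(N^{-2k-2})$. By Step 1, they contribute $O(N^{-2k-1}\ln^4N)=O(\Lambda^{-2k})$ to each error term in this step. Compare the two expressions for $\mathcal{S}$, and write $\bar d_n=|d_{n-1}|+|d_n|$, so that $|\ell_n|\lesssim\bar d_n$. We find
\be\label{energy}
\mathcal{E}:=\sum_n\chi_n\Big(Q_n+\frac{\Lambda^2}N\psi(d_n)\Big)\lesssim\Lambda^{-k}\sum_n\chi_n|\ell_n|+\frac1N\sum_n\rho_n^{2k+1}\big(\sqrt{NQ_n}+\Lambda^{-k}\big)\bar d_n+\Lambda^{-2k}.
\ee
Fix a small $\vartheta>0$. For large $\Lambda$, (\ref{mon2}) and Young's inequality give
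\begin{align*}
\Lambda^{-k}|\ell_n|&\le\vartheta Q_n+C_\vartheta N^{-1}\Lambda^{-2k},\\
N^{-1}\rho_n^{2k+1}\big(\sqrt{NQ_n}+\Lambda^{-k}\big)\bar d_n&\le\vartheta\chi_nQ_n+C_\vartheta N^{-1}\big(\rho_n^{2k}\bar d_n^{\,2}+\Lambda^{-2k}\big),\\
C_\vartheta\,\rho_n^{2k}\bar d_n^{\,2}&\le\vartheta\Lambda^2\chi_n\bar d_n^{\,2+2/k}+C'_\vartheta\Lambda^{-2k}.
\end{align*}
We sum these over the $O(N)$ indices in the support of $\chi$ and use (\ref{coer}) with $p=2+2/k$. The right side of (\ref{energy}) is then at most $O(\vartheta)\mathcal{E}+C''_\vartheta\Lambda^{-2k}$. For $\vartheta$ small enough, this proves $\mathcal{E}\lesssim\Lambda^{-2k}$.

\emph{Step 4: pointwise bounds.} In this step, sums run over the range $|n-N|\le N/4$. Since $\chi_n\gtrsim1$ for $|n-N|\le N/3$, the bound on $\mathcal{E}$, together with (\ref{coer}), (\ref{mon2}) and the Cauchy--Schwarz inequality, gives
\be\label{sums}
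\sum Q_n\lesssim\Lambda^{-2k},\qquad\sum|\ell_n|\lesssim\Lambda^{-k},\qquad\sum\big(|d_n|+\psi(d_n)\big)\lesssim N\Lambda^{-k-1}.
\ee
Let $x_n=\ln(r_n/\hat r_n)$ and $X_n=\ln(R_n/\hat R_n)$. By (\ref{y}), $x_n=X_n+d_n(\ep_n)$ and $x_{n+1}=X_n+d_n(-\ep_n)$. Hence
$$
|x_{n+1}-x_n|=\left|\int_{\hat y_n}^{y_n}\frac{2\,dy}{y^2-1}\right|\lesssim\frac{|\mathrm{e}^{-d_n}-1|}{\hat y_n}\lesssim\delta\big(|d_n|+\psi(d_n)\big),
$$
and so $\sum|x_{n+1}-x_n|\lesssim\Lambda^{-k}$. By (\ref{sums}), some $n$ in the range has $NQ_n\lesssim\Lambda^{-2k}$. At this $n$ we have $|x_n|\lesssim\Lambda^{-k-1}$, by (\ref{mon2}) and (\ref{hatb}). Thus $x_n=O(\Lambda^{-k})$ throughout the range.

Finally, $\ell_n=2x_n-X_{n-1}-X_n$ by (\ref{sys}) and (\ref{trial}). So $X_{n+1}-X_{n-1}=2(x_{n+1}-x_n)-\ell_{n+1}+\ell_n$, and $X_n$ has total variation $O(\Lambda^{-k})$ on each parity class. By (\ref{sums}), each class contains an $n$ with $|d_n|\lesssim\Lambda^{-k-1}$, and there $X_n=x_n-d_n(\ep_n)=O(\Lambda^{-k})$. We conclude that $x_N$, $X_N$ and $\ell_N$ are all $O(\Lambda^{-k})$.
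\end{proof}

We can now prove the asymptotic results.

\begin{theorem}\label{thexp}
There are real analytic functions $\Theta_j$ and $\Omega_j$ on $\mathbb{R}$, depending only on $m$, such that for every $k\ge0$, uniformly in the regime (\ref{regime}),
\begin{align}
\bt_n(a)&=\frac14\big(b_n(a)-(-1)^na\big)^2+n^{1/m}\bigg(\sum_{j=1}^k\frac{\Theta_j(\alpha)}{s^{2j}}+O(s^{-2k-2})\bigg),\label{bexp}\\
\sigma_n(a)&=-a^2g_n(a)^2\big(b_n(a)^2-a^2\big)+\sum_{j=1}^k\frac{\Omega_j(\alpha)}{s^{2j-2}}+O(s^{-2k}).\label{sexp}
\end{align}
\end{theorem}
\begin{proof}
Apply Lemmas \ref{lem2} and \ref{lem3} with $2k+2$ in place of $k$. Expanding $\Theta(\alpha,\tau)$ in powers of $\tau^2=\kappa_m^2/s^2$ gives (\ref{bexp}).

Let $\hat\sigma_n$ be the right side of (\ref{sig}) evaluated on $\hat r$, $\hat R$ and $\hat\bt$. The quantity $U_n$ is a homogeneous polynomial of degree $m-1$ in $a^2$ and the $\bt_j$, with positive coefficients. By (\ref{trial}) and (\ref{hats}), each term of $\hat\sigma_n$ is $\tau^{-2}$ times an analytic function of $(\alpha,\tau)$. Lemma \ref{lem3} therefore gives $\sigma_n=\hat\sigma_n+O(s^{-2k})$. Since (\ref{sig}) is symmetric under reflection about $n$, the analytic function $\tau^2\hat\sigma_n$ is even in $\tau$.

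It remains to compute the leading term. Write $t=\ep_na$, $b=b_n(a)$ and $g=g_n(a)$. By (\ref{lead}), we must substitute
$$
r_n=tg(b+t),\qquad R_{n-1}=R_n=2a^2g,\qquad\bt_{n+j}=\tfrac14\big(b+(-1)^jt\big)^2
$$
in (\ref{sig}). Then $U_{n-1}=U_{n+1}$, and the result is
$$
a^2g^2(b+t)^2-a^2g(b+t)\big[(b-t)U_n+(b+t)U_{n+1}\big].
$$
By (\ref{per}), $(b-t)V_n^{(j)}+(b+t)V_{n+1}^{(j)}$ equals $b(\mu_j-a^2\mu_{j-1})$ for $j\ge1$, and it equals $b$ for $j=0$. So the square bracket telescopes to $2mb\mu_{m-1}=2bg$, and the leading term is $-a^2g^2(b^2-a^2)$.
\end{proof}

To integrate (\ref{sexp}) we use two known facts. Let $\mathcal{K}_s$ be the operator on $L^2(-s,s)$ with kernel $\frac{\sin(x-y)}{\pi(x-y)}$. The eigenvalue density at the origin is asymptotic to $\kappa_mn^{1-\nu}/\pi$, and bulk universality \cite[Chapter 8]{Deift} (see also \cite{CKM}) states that
\be\label{univ}
\lim_{n\to\infty}\mathbb{P}\big(n,\;s\,\kappa_m^{-1}n^{\nu-1}\big)=\det(1-\mathcal{K}_s)\qquad\text{for fixed }s>0.
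\ee
Furthermore, by \cite{Krasovsky,Ehrhardt},
\be\label{WD}
\ln\det(1-\mathcal{K}_s)=-\frac{s^2}2-\frac14\ln s+c_*+o(1),\quad s\to\infty,\qquad c_*:=\frac{\ln2}{12}+3\zeta'(-1).
\ee

\begin{theorem}\label{thgap}
We have $\Omega_1(0)=-\frac14$, and, uniformly in the regime (\ref{regime}),
\be\label{gap}
\ln\mathbb{P}(n,a)=-I_n(a)-\frac14\ln s+c_*+H(\alpha)+o(1),\qquad H(\alpha):=\int_0^\alpha\frac{\Omega_1(x)-\Omega_1(0)}{x}\,dx.
\ee
The function $H$ is real analytic with $H(0)=0$, so it can be omitted when $a=o(n^{1/(2m)})$.
\end{theorem}
\begin{proof}
For fixed $n$, regard $a$ and $\alpha$ as functions of $s$, and put
$$
L_n(s)=\ln\mathbb{P}(n,a)+I_n(a)-\Omega_1(0)\ln s-H(\alpha).
$$
By (\ref{sexp}) with $k=1$, $sL_n'(s)=O(s^{-2})$. So there are constants $C$ and $s_0$, independent of $n$, such that
\be\label{cauchy}
|L_n(s)-L_n(s_1)|\le Cs_1^{-2},\qquad s_0\le s_1\le s\le\kappa_mKn.
\ee
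We have $I_n(a)=n^2I_1(\alpha)$ and $I_1(\alpha)=\frac12\kappa_m^2\alpha^2+O(\alpha^4)$. For fixed $s$, (\ref{univ}) therefore gives
$$
\lim_{n\to\infty}L_n(s)=L(s):=\ln\det(1-\mathcal{K}_s)+\frac{s^2}2-\Omega_1(0)\ln s.
$$
By (\ref{cauchy}), $L$ is bounded on $[s_0,\infty)$. Comparison with (\ref{WD}) shows that $\Omega_1(0)=-\frac14$ and $L(s)\to c_*$. Now fix $s_1$ in (\ref{cauchy}) and pass to the limit (\ref{regime}). We get $\limsup|L_n(s)-c_*|\le Cs_1^{-2}+|L(s_1)-c_*|$, and letting $s_1\to\infty$ proves (\ref{gap}).
\end{proof}

\begin{corollary}\label{cor}
Let $I_1(x)=\sum_{j\ge1}\iota_jx^{2j}$ be the Taylor series of $I_1$ at the origin. For fixed $a>0$, as $n\to\infty$,
$$
\ln\mathbb{P}(n,a)=-\sum_{j=1}^{2m}\iota_j\,a^{2j}n^{2-j/m}-\frac{2m-1}{8m}\ln n-\frac14\ln(\kappa_ma)+c_*+O\big(n^{-1/(2m)}\big).
$$
The remainder has a complete asymptotic expansion in powers of $n^{-1/(2m)}$, with coefficients depending on $a$ and on the parity of $n$.
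\end{corollary}
\begin{proof}
The remainder tends to zero by Theorem \ref{thgap}. By (\ref{rec}), the second difference of $\ln\mathbb{P}(n,a)$ in $n$ is $\ln(\bt_n(a)/\bt_n(0))$. It is known that $n^{-1/m}\bt_n(0)$ has a complete expansion in powers of $1/n$ with positive leading term \cite{Magnus85,MNZ}. Together with (\ref{bexp}), this shows that the second difference of the remainder has a complete expansion in the terms $n^{-j\nu}$ and $(-1)^nn^{-j\nu}$, $j\ge0$. Summing twice, we obtain a complete expansion of the remainder in the terms $n^{2-j\nu}$, $(-1)^nn^{-j\nu}$, $n\ln n$ and $\ln n$. All the terms that do not decay must be absent, because the remainder tends to zero.
\end{proof}

\begin{remark}
For $m=1$, (\ref{bg}) gives $g=1$ and $b^2-a^2=2n$, so $I_n(a)=na^2$ and $s=a\sqrt{2n}$. For $m=2$, it gives $b^2-a^2=\frac23(\sqrt{a^4+3n}-a^2)$ and $g=\frac23(\sqrt{a^4+3n}+2a^2)$. For the quartic ensemble and fixed $a>0$, Corollary \ref{cor} thus reads
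$$
\ln\mathbb{P}(n,a)=-\frac{4\sqrt3}9a^2n^{3/2}-\frac23a^4n-\frac{2\sqrt3}{27}a^6n^{1/2}+\frac{a^8}{27}-\frac18\ln\Big(\frac{8\sqrt3}9a^2n^{3/2}\Big)+\frac{\ln2}{12}+3\zeta'(-1)+O(n^{-1/4}).
$$
\end{remark}

\section{Discussion}
The recurrence coefficients of every weight (\ref{weight}) solve the equation of order $2m$ in the discrete Painlev\'{e} XXXIV hierarchy, in the variable $w_n=4\bt_n/a^2$ suggested in \cite{MW}. The coefficients of the potential supply the constants $c_1,\dots,c_m$, and the exponents $\gamma$ and $\lambda$ supply the two inhomogeneous terms of the discrete Painlev\'{e} II hierarchy. The jump heights $\omega_0$ and $\omega_1$ enter only through the initial values.

The asymptotic results are limited to the gap weight with $\vv_0=x^{2m}$. The functions $\Theta_j$, $\Omega_j$ and $H$ are determined by the recursion in Lemma \ref{lem2}, but we have not put them in closed form. A rate for the error in (\ref{gap}) has been obtained only for fixed $a$. The proof of Lemma \ref{lem3} rests on the alternation of the signs of $r_n$, which need not hold when $\omega_0>0$, so that case calls for a different argument.

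\end{document}
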